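\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\V}{\mathsf{Var}}
\newcommand{\XPB}{\bm X^{\mathrm{PB}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Balanced Social Learning without Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does efficient social learning require signals whose drift is small and whose noise is smaller still? Koh and Li (2026) show that, when myopic agents with heterogeneous tastes see all past signals, the probability of efficiency tends to one exactly when these two conditions hold and a deterministic learning path is balanced. Their proof combines a diffusion approximation, Girsanov's theorem, and separate constructions for large signals, rare good news, and rare bad news. We give a short, elementary proof of the whole theorem. The two conditions say that a single ratio vanishes: the second moment of the log-likelihood ratio divided by its mean. When the ratio is small, a variance bound keeps beliefs near the deterministic path. When it is bounded below, one explicit submartingale shows that a high-value action is abandoned with probability bounded below.
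\end{abstract}

\section{Introduction}

A society that learns only about the actions it takes can stop taking a good one. When tastes differ, this loss is permanent even if the surviving action is also good. \cite{KL} determine when the risk of such a loss vanishes. In their two-action model with public signals, the prior and the tastes must satisfy a condition called \emph{path balance}, the mean of the log-likelihood ratio (the \emph{drift}) must tend to zero, and its variance (the \emph{noise}) must tend to zero faster. The answer involves just two moments of the signal. Can it be derived from a two-moment calculation?

This paper shows that it can. We prove their main result, stated below as Theorem~\ref{thm:main}, under their hypotheses and without relying on any of their lemmas.

\paragraph{Necessity in one step.} Most of the difficulty lies in showing that the moment conditions are necessary. Koh and Li pass to subsequences and give four arguments. Nonvanishing drift is handled by a run of favorable signals. Under a Lindeberg condition, they prove that a degenerate stochastic differential equation is well posed, obtain convergence to it from the Stroock--Varadhan criterion, and steer its solution by Girsanov's theorem. When the Lindeberg condition fails, they use one block construction for upward jumps and another for downward jumps.

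We replace all four arguments with a one-period estimate for the \emph{score}
\[
\psi=(\text{log-odds of the leading action})-M\cdot(\text{odds of the lagging action}),
\]
where $M$ is a large constant. Good news about the leader raises the score, and so does bad news about the laggard. Noise of either sign therefore contributes. If the moment conditions fail by a fixed margin, then for one large $\alpha$ the process $e^{\alpha\psi}$ is a submartingale until the leader's belief is high. Optional stopping gives a uniform lower bound on the probability of abandonment (Proposition~\ref{prop:failure}). No limit process is needed, and the size and frequency of the jumps play no separate role.

\subsection{Related Literature}
We draw on work on (i) balanced social learning; (ii) myopic bandits; and (iii) barriers and fluid limits.

\medskip\noindent\textbf{Balanced social learning.} The model and the theorem are due to \cite{KL}, whose proof is the only earlier one we know. We keep three of their ideas. The first is the reduction to abandonment when both actions are good. The second is the use of Ville's inequality to pass from beliefs at a finite date to long-run outcomes. The third is inequality \eqref{eq:h}, which controls the lower tail of the log-likelihood ratio. Lemmas~\ref{lem:reduction} and~\ref{lem:bounds} are accordingly condensed forms of their results, and our treatment of path balance follows their plan. The new ingredient is the score and its submartingale property (Lemma~\ref{lem:sub}).

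\medskip\noindent\textbf{Myopic bandits.} \cite{BHSS} bound from below the probability that the Bayesian greedy rule never tries an arm. They apply optional stopping to the difference of posterior means, an argument they credit to Mark Sellke. Their agents have identical tastes and the bound comes from a gap in the prior. Here the prior may be symmetric, and noise has to create the gap.

\medskip\noindent\textbf{Barriers and fluid limits.} Exponentiating a function so that a second-order term outweighs a first-order term is the classical barrier device in the maximum principle \citep{Hopf}. For exponential and other Lyapunov functions of discrete processes, see \cite{Hajek} and \cite{MPW}. Lemma~\ref{lem:track} is the standard martingale and Gr\"onwall proof of a fluid limit \citep{Kurtz,DN}. Koh and Li use a version of that argument for the special case of binary bad news, in their Theorem~2.

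\section{Model}

We recall the full-transparency model of \cite{KL}.

\paragraph{Actions, preferences, payoffs.} Actions $i\in\{1,2\}$ have independent values $\theta_i\in\{0,1\}$, with $\Pr(\theta_i=1)=\mu_{i0}$. One agent moves at each date $t=0,1,\ldots$ and earns $\lambda_{it}+\theta_i$ from action $i$. The types $\lambda_t=(\lambda_{1t},\lambda_{2t})$ are i.i.d.\ and independent of values and signals. Their law $\nu$ has a density on $[0,\bar\lambda]^2$ that is bounded above and away from zero. The parameters satisfy $0<\bar\lambda<1$ and $0<\mu_{i0}<1-\bar\lambda$.

\paragraph{Signals.} An \emph{experiment} $\phi$ is a pair of distinct laws $\phi^1\ll\phi^0$ on $[0,1]$ for which $\zeta:=\log(d\phi^1/d\phi^0)$ is $\phi^1$-almost surely bounded. Given $\theta$, the signals $(s_{ik})_{i\in\{1,2\},k\geq1}$ are independent and $s_{ik}\sim\phi^{\theta_i}$. The $k$th use of action $i$ makes $s_{ik}$ public. Throughout, $Z$ denotes a random variable distributed as $\zeta(s)$ with $s\sim\phi^1$.

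\paragraph{Choices.} Let $\mathscr H_t$ be generated by the actions and signals before date $t$, and put $\mu_{it}:=\Pr(\theta_i=1\mid\mathscr H_t)$. Agent $t$ takes an action $i_t$ that maximizes $\lambda_{it}+\mu_{it}$. Ties have probability zero. Write $\mu_{it}=\ell(X_{it})$, where $\ell(x):=e^x/(1+e^x)$, and let $\bm X_t:=(X_{1t},X_{2t})$. If action $i$ has been used $N_i(t)$ times before date $t$, Bayes' rule gives
\begin{equation}\label{eq:bayes}
X_{it}=X_{i0}+\sum_{k\leq N_i(t)}\zeta(s_{ik}).
\end{equation}
At log-odds $\bm x$, action $i$ is preferred to the other action $j$ with probability
\[
\Gamma_i(\bm x):=\nu\bigl(\lambda_j-\lambda_i\leq\ell(x_i)-\ell(x_j)\bigr).
\]
Let $\Pr^{11}$ and $\Ex^{11}$ condition on $\theta=(1,1)$. Each choice is made before its signal is seen. Hence, under $\Pr^{11}$ and given $\mathscr H_t$, coordinate $i$ of $\bm X_t$ is selected with probability $\Gamma_i(\bm X_t)$ and moves by an independent copy of $Z$. The other coordinate stays fixed.

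\paragraph{Asymptotic efficiency.} The \emph{regret} of agent $t$ is $\max_i(\lambda_{it}+\theta_i)-(\lambda_{i_tt}+\theta_{i_t})$. Let $E$ be the event that regret tends to zero. We hold $(\mu_0,\nu)$ fixed and study $V(\phi):=\Pr(E)$.

\section{Efficiency under Transparency}

\paragraph{What can go wrong?} Call an action \emph{abandoned} if it is used only finitely often, and let $A$ be the event that some action is abandoned.

\begin{lemma}[Inefficiency is abandonment]\label{lem:reduction}
Almost surely, the belief about an abandoned action is eventually at most $1-\bar\lambda$. Up to a null set, $E^c=A\cap\{\theta=(1,1)\}$. In particular,
\[
V(\phi)=1-\mu_{10}\mu_{20}\Pr^{11}(A).
\]
\end{lemma}

Appendix~\ref{app:prelim} contains the proof.

\paragraph{The characterization.} The map $\bm\Gamma=(\Gamma_1,\Gamma_2)$ is globally Lipschitz, since $\ell$ is Lipschitz and $\lambda_2-\lambda_1$ has a bounded density. By the Picard--Lindel\"of theorem, the equation
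\[
\dot{\bm X}(t)=\bm\Gamma(\bm X(t)),\qquad \bm X(0)=\bm X_0,
\]
has a unique solution $\XPB$ on $[0,\infty)$. Denote the belief gap at $\bm x$ by $G(\bm x):=|\ell(x_1)-\ell(x_2)|$.

\begin{definition}[Path balance]
The pair $(\mu_0,\nu)$ satisfies \emph{path balance} if both coordinates of $\XPB(t)$ tend to $+\infty$.
\end{definition}

\begin{definition}[Drift and noise]
Set $\KL[\phi]:=\Ex Z$ and $\V[\phi]:=\operatorname{Var}Z$.
\end{definition}

\begin{assumption}[Non-tangency]\label{as:tangent}
Either path balance holds, or $G(\XPB(T))>\bar\lambda$ for some finite $T$.
\end{assumption}

\begin{theorem}[Koh and Li, 2026, Theorem 1]\label{thm:main}
Let Assumption~\ref{as:tangent} hold. Let $(\phi_n)_n$ be experiments whose log-likelihood ratios satisfy $Z_n\leq K$ almost surely, for one constant $K$. Then $V(\phi_n)\to1$ if and only if
\begin{itemize}
\item[(i)] $(\mu_0,\nu)$ satisfies path balance; and
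\item[(ii)] $\KL[\phi_n]\to0$ and $\V[\phi_n]=o(\KL[\phi_n])$.
\end{itemize}
Conditions (i) and (ii) remain sufficient without the bound $K$ and without Assumption~\ref{as:tangent}.
\end{theorem}

Write $d:=\KL[\phi]$, which is positive by \eqref{eq:h} below, and define
\[
r=r(\phi):=\frac{\Ex Z^2}{\Ex Z}=\KL[\phi]+\frac{\V[\phi]}{\KL[\phi]}.
\]
Condition (ii) says exactly that $r(\phi_n)\to0$. Its necessity follows from a statement about a single experiment.

\begin{proposition}[Uniform failure]\label{prop:failure}
For all $K,c>0$ there is $\delta>0$ such that $\Pr^{11}(A)\geq\delta$ for every experiment with $Z\leq K$ and $r\geq c$.
\end{proposition}

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
The complete proofs of the theorem and the proposition are in Appendix~\ref{app:main}. By Lemma~\ref{lem:reduction}, only the state $(1,1)$ matters.

\underline{The ratio is small.} Over $T/d$ periods, the martingale part of $\bm X_t$ has second moment at most $Tr$. The process therefore ends near $\XPB(T)$. By Ville's inequality, abandonment is unlikely if both beliefs are then close to one, and has probability bounded below if their gap exceeds $\bar\lambda$.

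\underline{The ratio is bounded below.} Consider the score
\begin{equation}\label{eq:score}
\psi(\bm x):=\max_i x_i-M\exp\bigl(\min_i x_i\bigr)=\max\{x_1-Me^{x_2},\ x_2-Me^{x_1}\},
\end{equation}
and stop when the leader's log-odds reach a high level. If the laggard is rarely chosen, or has very low odds, the score rises on average. Otherwise its mean increment is at least a negative constant times $d$, while the upward part of the increment has second moment at least a positive constant times $d$. In both situations $e^{\alpha\psi}$ rises on average, for a large $\alpha$ that does not depend on $d$. The stopped score is bounded above, so with probability bounded below it loses less than one unit. When $M$ is large, this means that the laggard's belief is still low when the leader's is high.
\end{proof}

\section{Conclusion}

The ratio $\Ex Z^2/\Ex Z$ governs both directions of the characterization of Koh and Li. We end with two remarks.

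\textbf{1. What the proof uses.} The bound $K$ enters twice: it compares $\Ex[e^Z-1]$ with the drift, and it limits the overshoot at the stopping time. The lower bound on the density of $\nu$, which gives Koh and Li a Lipschitz diffusion coefficient, is needed here only to give $\nu$ full support on the square.

\textbf{2. What it does not give.} Their diffusion limit describes the law of the whole belief path, which the score does not. We have also made no attempt to optimize $\delta$, and we do not revisit their results on convergence rates or information design.

\appendix
\begin{center}
\large\textbf{APPENDIX}
\end{center}

\section{Preliminaries}\label{app:prelim}

\paragraph{Notation.} We write $y_+:=\max\{y,0\}$, $y_+^2:=(y_+)^2$, and $\|\cdot\|$ for the Euclidean norm. The letters $i,j$ denote distinct actions. Let $h(z):=e^{-z}-1+z$, which is positive except at $z=0$. Since $\Ex e^{-Z}=\phi^0(\zeta>-\infty)\leq1$, and since $\phi^1\neq\phi^0$ prevents $Z$ from vanishing almost surely,
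\begin{equation}\label{eq:h}
0<\Ex\,h(Z)\leq d.
\end{equation}

\subsection{Abandonment and efficiency}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Under $\phi^1$, the mean of $\zeta$ is $d>0$. Under $\phi^0$ it lies in $[-\infty,0)$, because $e^\zeta-1$ has mean zero and exceeds $\zeta$ wherever $\zeta\neq0$. By \eqref{eq:bayes} and the strong law, almost surely $\mu_{it}\to\theta_i$ for each action $i$ that is used infinitely often. By the second Borel--Cantelli lemma, almost surely $\limsup_t(\lambda_{jt}-\lambda_{it})=\bar\lambda$ for both orderings of the actions. Fix an outcome with these properties.

If no action is abandoned, regret is at most $|\mu_{1t}-\theta_1|+|\mu_{2t}-\theta_2|$, which tends to zero.

If $j$ is abandoned, then $\mu_{it}\to\theta_i$ and $\mu_{jt}$ eventually equals a constant $m\geq0$. All late agents choose $i$, so $\lambda_{jt}-\lambda_{it}\leq\mu_{it}-m$ for large $t$. Taking the upper limit gives $\bar\lambda\leq\theta_i-m$. Hence $\theta_i=1$ and $m\leq1-\bar\lambda$. Regret eventually equals $(\lambda_{jt}-\lambda_{it}+\theta_j-1)_+$. Its upper limit is $(\bar\lambda+\theta_j-1)_+$, which is positive exactly when $\theta_j=1$.
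\end{proof}

\subsection{Bounds on abandonment}

We use Ville's inequality \citep[Lemma~1]{HRMS}, started at a stopping time. If $(S_t)$ is a nonnegative supermartingale, $\tau$ is an almost surely finite stopping time, and $v>0$ is $\mathscr H_\tau$-measurable, then
\[
\Pr(S_t\geq v\text{ for some }t\geq\tau\mid\mathscr H_\tau)\leq S_\tau/v.
\]

\begin{lemma}\label{lem:bounds}
For every stopping time $\tau$ that is finite $\Pr^{11}$-almost surely,
\[
\Ex^{11}\bigl[(G(\bm X_\tau)-\bar\lambda)_+\bigr]\ \leq\ \Pr^{11}(A)\ \leq\ \frac1{\bar\lambda}\,\Ex^{11}\bigl[2-\mu_{1\tau}-\mu_{2\tau}\bigr].
\]
\end{lemma}

\begin{proof}
Because $\Ex e^{-Z}\leq1$, the process $e^{-X_{it}}=(1-\mu_{it})/\mu_{it}$ is a supermartingale under $\Pr^{11}$. For $\mathscr H_\tau$-measurable $a\in(0,1)$, Ville's inequality gives
\[
\Pr^{11}(\mu_{it}\leq a\text{ for some }t\geq\tau\mid\mathscr H_\tau)
\leq\min\Bigl\{1,\ \frac{a}{\mu_{i\tau}}\cdot\frac{1-\mu_{i\tau}}{1-a}\Bigr\}
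\leq\frac{1-\mu_{i\tau}}{1-a}.
\]
The upper bound follows from Lemma~\ref{lem:reduction} by taking $a=1-\bar\lambda$ and summing over $i$.

For the lower bound, work on the event that $\mu_{i\tau}>a:=\mu_{j\tau}+\bar\lambda$. With conditional probability at least $(\mu_{i\tau}-a)/(1-a)\geq G(\bm X_\tau)-\bar\lambda$, we have $\mu_{it}>a$ for all $t\geq\tau$. In that case, by induction, each agent from $\tau$ onward strictly prefers $i$ and leaves the belief about $j$ unchanged. So $j$ is abandoned.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Outline.} Appendix~\ref{app:small} treats experiments with small $r$. Appendix~\ref{app:large} treats those with $r\geq c$ and proves Proposition~\ref{prop:failure}. Appendix~\ref{app:end} deduces the theorem.

\subsection{Tracking the deterministic path}\label{app:small}

\begin{lemma}\label{lem:track}
Let $\kappa$ be a Lipschitz constant for $\bm\Gamma$. For every experiment and every $T\geq0$,
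\[
\Ex^{11}\bigl\|\bm X_{\lfloor T/d\rfloor}-\XPB(T)\bigr\|\leq\bigl(\sqrt{Tr}+\kappa Tr\bigr)e^{\kappa T}+r.
\]
\end{lemma}

\begin{proof}
Let $t\leq T/d$ be a date. The increment $\bm X_{s+1}-\bm X_s$ has conditional mean $d\,\bm\Gamma(\bm X_s)$, and its squared norm has mean $\Ex Z^2=rd$. By orthogonality of martingale increments,
\[
\bm X_t=\bm X_0+d\sum_{s<t}\bm\Gamma(\bm X_s)+\bm W_t,
\qquad \Ex^{11}\|\bm W_t\|^2\leq trd\leq Tr.
\]
The path $\XPB$ has speed at most one, so its velocity changes by at most $\kappa d$ over an interval of length $d$. Using $d\leq r$,
\[
\Bigl\|\XPB(td)-\bm X_0-d\sum_{s<t}\bm\Gamma(\XPB(sd))\Bigr\|\leq t\kappa d^2\leq\kappa Tr.
\]
Thus $e_t:=\Ex^{11}\|\bm X_t-\XPB(td)\|$ satisfies $e_t\leq\sqrt{Tr}+\kappa Tr+\kappa d\sum_{s<t}e_s$. By induction,
\[
e_t\leq(\sqrt{Tr}+\kappa Tr)(1+\kappa d)^t\leq(\sqrt{Tr}+\kappa Tr)e^{\kappa T}.
\]
Finally, $\|\XPB(td)-\XPB(T)\|\leq d\leq r$ at $t=\lfloor T/d\rfloor$.
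\end{proof}

\subsection{The submartingale}\label{app:large}

\begin{lemma}\label{lem:sub}
Fix $K,c,M>0$ and $B\in\mathbb R$. Let $\psi$ be the score \eqref{eq:score}, and let $\tau:=\inf\{t:\max_iX_{it}\geq B\}$. There is $\alpha>0$ such that $\exp(\alpha\psi(\bm X_{t\wedge\tau}))$ is a $\Pr^{11}$-submartingale for every experiment with $Z\leq K$ and $r\geq c$.
\end{lemma}

\begin{proof}
\emph{Step 1: Two moment bounds.} We find $C\geq1$ and $\eta>0$, depending only on $K$ and $c$, such that
\begin{equation}\label{eq:moments}
\Ex[e^Z-1]\leq Cd
\qquad\text{and}\qquad
\Ex\bigl[Z_+^2+(1-e^Z)_+^2\bigr]\geq\eta d.
\end{equation}
For $z\leq K$ we have $e^z-1-z\leq e^{2K}h(z)$. Indeed, both sides and their first derivatives vanish at zero, and the second derivatives satisfy $e^z\leq e^{2K-z}$. By \eqref{eq:h}, the first bound holds with $C:=1+e^{2K}$.

Next choose $R>0$ so that $z^2\leq\frac c2h(z)$ for all $z\leq-R$. On $[-R,0]$ we have $|z|\leq e^R(1-e^z)$. Hence, for every real $z$,
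\[
z^2\leq e^{2R}\bigl[z_+^2+(1-e^z)_+^2\bigr]+\tfrac c2h(z).
\]
Since $\Ex Z^2\geq cd$ and $\Ex\,h(Z)\leq d$, the second bound holds with $\eta:=ce^{-2R}/2$.

\medskip
\emph{Step 2: One period.} Put
\[
g:=\min\{\nu(\lambda_1\geq\lambda_2),\,\nu(\lambda_2\geq\lambda_1)\}>0,
\qquad
\alpha:=\frac{2C^3Me^B}{g^2\eta}.
\]
Condition on $\theta=(1,1)$ and on $\mathscr H_t$, with $t<\tau$ and $\bm X_t=\bm x$. Label the actions so that $x_j\leq x_i<B$, and set
\[
p:=\Gamma_i(\bm x)\geq g,\qquad q:=\Gamma_j(\bm x),\qquad w:=Me^{x_j}\leq Me^B.
\]
The second formula in \eqref{eq:score} shows that $\psi(\bm X_{t+1})-\psi(\bm x)\geq D$, where $D$ is the increment of $X_{it}-Me^{X_{jt}}$ with these labels held fixed:
\[
D=\begin{cases}
Z&\text{if $i$ is chosen (probability $p$),}\\
w(1-e^Z)&\text{if $j$ is chosen (probability $q$).}
\end{cases}
\]
We need $\Ex e^{\alpha D}\geq1$. Since $e^y\geq1+y+\frac12y_+^2$ for all real $y$, it is enough to show that
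\begin{equation}\label{eq:key}
\Ex D+\tfrac\alpha2\,\Ex D_+^2\geq0.
\end{equation}
By \eqref{eq:moments}, $\Ex D\geq(g-Cqw)d$. This proves \eqref{eq:key} if $qw\leq g/C$. Otherwise $qw^2\geq(qw)^2\geq(g/C)^2$. Since also $p\geq g\geq(g/C)^2$, \eqref{eq:moments} gives
\[
\Ex D_+^2=p\,\Ex Z_+^2+qw^2\,\Ex(1-e^Z)_+^2\geq(g/C)^2\eta d.
\]
By the choice of $\alpha$, we get $\frac\alpha2\Ex D_+^2\geq CMe^Bd\geq Cqwd\geq-\Ex D$, which is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:failure}]
Since $\min_i\mu_{i0}<1-\bar\lambda$, we can pick $b>\min_iX_{i0}$ and then $B>\max_iX_{i0}$ such that
\[
\varepsilon:=\ell(B)-\ell(b)-\bar\lambda>0.
\]
Define $M>0$ by $M\bigl(e^b-e^{\min_iX_{i0}}\bigr)=B+K+1-\max_iX_{i0}$. Equivalently,
\[
B+K-Me^b=\psi(\bm X_0)-1.
\]
Take $\tau$ and $\alpha$ from Lemma~\ref{lem:sub}. None of the constants $b,B,\varepsilon,M,\alpha$ depends on the experiment.

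Some action is used infinitely often, and under $\Pr^{11}$ its log-odds tend to $+\infty$. So $\tau$ is almost surely finite. Because $Z\leq K$,
\[
\psi(\bm X_{t\wedge\tau})\leq\max_iX_{i,t\wedge\tau}\leq B+K.
\]
Let $F:=\{\min_iX_{i\tau}\leq b\}$. Outside $F$ we have $\psi(\bm X_\tau)\leq B+K-Me^b=\psi(\bm X_0)-1$. Lemma~\ref{lem:sub} and bounded convergence now give
\[
1\leq\Ex^{11}e^{\alpha(\psi(\bm X_\tau)-\psi(\bm X_0))}
\leq e^{-\alpha}+e^{\alpha(B+K-\psi(\bm X_0))}\,\Pr^{11}(F).
\]
On $F$, the gap $G(\bm X_\tau)$ is at least $\bar\lambda+\varepsilon$. By Lemma~\ref{lem:bounds},
\[
\Pr^{11}(A)\geq\varepsilon\,\Pr^{11}(F)\geq\varepsilon(1-e^{-\alpha})e^{-\alpha(B+K-\psi(\bm X_0))}=:\delta>0.\qedhere
\]
\end{proof}

\subsection{The `if' and `only if' directions}\label{app:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_n$ be the value of $\Pr^{11}(A)$ under $\phi_n$. By Lemma~\ref{lem:reduction}, $V(\phi_n)\to1$ is equivalent to $a_n\to0$.

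Suppose for the moment that $r(\phi_n)\to0$, and fix $T\geq0$. Apply Lemma~\ref{lem:bounds} at the date $\lfloor T/\KL[\phi_n]\rfloor$. Both of its bounds are expectations of Lipschitz functions of the log-odds, so Lemma~\ref{lem:track} yields
\begin{equation}\label{eq:sandwich}
G(\XPB(T))-\bar\lambda\ \leq\ \liminf_na_n\ \leq\ \limsup_na_n\ \leq\ \frac1{\bar\lambda}\sum_{i=1}^2\bigl(1-\ell(X_i^{\mathrm{PB}}(T))\bigr).
\end{equation}

\underline{If.} Condition (ii) gives $r(\phi_n)\to0$, so \eqref{eq:sandwich} holds for every $T$. Under (i), its right side tends to zero as $T\to\infty$. Hence $a_n\to0$. Neither $K$ nor Assumption~\ref{as:tangent} was used.

\underline{Only if.} Let $a_n\to0$, and take $K>0$ without loss of generality. For each $c>0$, Proposition~\ref{prop:failure} allows $r(\phi_n)\geq c$ for only finitely many $n$. So $r(\phi_n)\to0$, which is (ii). Then \eqref{eq:sandwich} gives $G(\XPB(T))\leq\bar\lambda$ for every $T$, and Assumption~\ref{as:tangent} gives (i).
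\end{proof}

\end{document}
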